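\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\BR{\mathbb R}
\def\calT{\mathcal T}
\def\calF{\mathcal F}
\def\calD{\mathcal D}
\def\JD{J_{\Delta}}
\def\GY{\mathrm{GY}}
\def\sym{\mathrm{sym}}
\def\tr{\mathrm{tr}}
\def\ev{\mathrm{ev}}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{The closed 3d index is an invariant of a fibered face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gang and Yonekura proposed a Dehn filling sum as the 3D-index of a closed
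3-manifold, and conjectured that it does not depend on the surgery
presentation. We prove this for every closed hyperbolic surface bundle and
all of its presentations by links of closed orbits that contain the singular
ones: the sums converge, and they all agree. The resulting $q$-series depends
only on a fibered face of the Thurston norm ball. It is therefore a
topological invariant when the first Betti number is one.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

The 3D-index of Dimofte, Gaiotto and Gukov~\cite{DGG} starts from an ideal
triangulation $\calT$ of a compact oriented 3-manifold bounded by $r$ tori.
It is a family of series $I_\calT(\gamma)\in\BZ((q^{1/2}))$, labeled by a
homology class $\gamma=(\gamma_1,\dots,\gamma_r)$ on the boundary. These
series are defined precisely when $\calT$ is 1-efficient, and they lead to an
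invariant of cusped hyperbolic 3-manifolds~\cite{GHRS}.

For the closed manifold obtained by filling the slopes
$\alpha_1,\dots,\alpha_r$, Gang and Yonekura~\cite[App.A]{GY} proposed the
sum
\be
\label{eq.GY}
\GY(\calT)=\sum_{\gamma}K(\gamma_1)\cdots K(\gamma_r)\,I_\calT(\gamma)\,.
\ee
Here $s=-q^{1/2}$, and on a torus with filling slope $\alpha$ and dual curve
$\beta$ the kernel is
\be
\label{eq.K}
K(n\alpha)=\tfrac12(s^n+s^{-n}),\qquad
K(n\alpha\pm2\beta)=-\tfrac12(-1)^n,
\ee
with $K=0$ on all other classes. (We follow the normalization of~\cite{CHR}.)
They conjectured that different surgery presentations of a manifold give the
same series. The conjecture has been tested on many
examples~\cite{Gang,CHR,GJKL}.

The closest theorem is due to Celoria, Hodgson and Rubinstein~\cite{CHR}.
They prove that $K$ computes the change of the index when a standard cusp is
replaced by a layered solid torus, provided that another cusp remains and
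that both triangulations are 1-efficient. As they point out, the index of a
closed manifold has no mathematical definition so far. There are two
difficulties. The kernel contains the negative powers $s^{-|n|}$, so
\eqref{eq.GY} need not converge. And once the last cusp is filled, there is
no index left with which to compare the sum.

We resolve both difficulties for a natural infinite family of presentations
of each hyperbolic surface bundle. Let $\varphi$ be an orientation-preserving
pseudo-Anosov homeomorphism of a closed surface $\Sigma$, and let
$$
M=(\Sigma\times\BR)/\big((z,u)\sim(\varphi(z),u+1)\big)
$$
be its mapping torus. A nonempty finite $\varphi$-invariant set
$P\subset\Sigma$ suspends to a link of closed orbits, whose exterior we
denote by $M_P$. We recover $M$ by filling the meridians $\alpha_i$ of this
link. The fibration of $M_P$ gives rise to layered ideal triangulations,
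reviewed in Section~\ref{sub.layered}. They all have the same index
$I_P(\gamma)$. If $P$ contains the singular points of $\varphi$, one of them
is Agol's veering triangulation~\cite{Agol}.

\begin{theorem}
\label{thm.1}
If $P$ contains the singular points of $\varphi$ and $\calT$ is a layered
triangulation of $M_P$, then the sum~\eqref{eq.GY} converges in
$\BZ((q^{1/2}))$. Its value $I_\varphi(q)$ depends on neither $P$ nor
$\calT$.
\end{theorem}

Nothing is assumed about the lengths of the filling slopes.

\begin{corollary}
\label{cor.1}
The series $I_\varphi(q)$ depends only on $M$ and on the pair of opposite
fibered faces determined by $\varphi$. In particular, it is a topological
invariant of closed fibered hyperbolic 3-manifolds with $b_1=1$.
\end{corollary}

This falls short of the full conjecture. We do not treat manifolds that do
not fiber, or links other than those of Theorem~\ref{thm.1}, and we do not
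know whether different fibered faces give the same series.

Theorem~\ref{thm.1} is a consequence of the next two propositions, in both of
which $P$ contains the singular points. We write $\deg$ for the order of
vanishing in $s$.

\begin{proposition}
\label{prop.deg}
There are $\epsilon,C>0$ such that
$$
\deg I_P(\gamma)\ \geq\ (1+\epsilon)\sum_i|n_i|-C
$$
whenever $\gamma_i=n_i\alpha_i+m_i\beta_i$ with $|m_i|\leq2$ for all $i$.
\end{proposition}

Since $K$ is even, the sum~\eqref{eq.GY} involves only the average
$I^\sym_P(\gamma)$ of the $2^r$ series $I_P(\pm\gamma_1,\dots,\pm\gamma_r)$.

\begin{proposition}
\label{prop.fill}
If $O$ is a periodic orbit of $\varphi$ disjoint from $P$, then
$$
I^\sym_P(\gamma)=\sum_\eta K(\eta)\,I_{P\cup O}(\gamma,\eta)\,,
$$
where $\eta$ runs over the classes on the boundary torus of $O$.
\end{proposition}

The first proposition comes from watching a normal surface pass through the
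fibers as a movie of multicurves. Every meridian in its boundary costs a
saddle, and the stretching of $\varphi$ forces at least one more. For the
second, we write the tetrahedron index as a limit of quantum 6j-symbols,
using results of Frohman--Kania-Bartoszynska~\cite{FK} and
Garoufalidis--van der Veen~\cite{GV}. Before the limit, filling $O$ is a
finite identity between Kauffman brackets. The count of saddles is what
allows us to pass to the limit.

\section{A review of the 3D-index and of the Turaev-Viro sum}
\label{sec.review}

\subsection{The building blocks}
\label{sub.blocks}

We work in $\BC((q^{1/4}))$ and fix a square root of $s$. All limits and
infinite sums are taken with respect to $\deg$. Let
$(q)_n=\prod_{j=1}^n(1-q^j)$, with $1/(q)_n=0$ for $n<0$.

The tetrahedron index $\JD$ is the symmetric function of three variables
with
$$
\JD(a,b,0)=\sum_{n\geq0}(-1)^n
\frac{q^{\frac12n(n+1)+(n+\frac12a)b}}{(q)_n(q)_{n+a}},
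\qquad \JD(a+u,b+u,u)=s^{-u}\JD(a,b,0)
$$
for integers $a,b\geq0$; see~\cite[Sec.2]{GHHR}. We allow
$u\in\frac12\BZ$. Note that $\deg\JD(a,b,0)=ab$.

We use the Kauffman bracket with $A=q^{1/4}$ and the recoupling theory
of~\cite{KL}. Let $V_n$ be the object defined by the $n$th Jones-Wenzl
projector, and let $S_n(\kappa)$ be a curve $\kappa$ colored by $V_n$. The
$n$-colored unknot has the value $d_n=s^{-n}(1-q^{n+1})/(1-q)$. The theta
graph with colors $a,b,c$ has a value in $s^{-(a+b+c)/2}(1+q\BZ[[q]])$, and
hence a preferred square root.

Color the edges of a tetrahedron admissibly. Its \emph{6j-symbol} is the
value of the dual tetrahedral graph, divided by the square roots of the four
thetas of the faces. Let $C_1\geq C_2\geq C_3$ be the sums of opposite
colors, and put $a=(C_1-C_2)/2$ and $b=(C_1-C_3)/2$. A face with colors
$x,y,z$ has three \emph{corner numbers}, such as $(x+y-z)/2$. Let $k_j$ be
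the least of the three corner numbers at the $j$th vertex, and let
$k=k_1+\dots+k_4$. The formula of~\cite{KL} for the 6j-symbol becomes
(compare~\cite[Sec.3]{FK})
\be
\label{eq.6j}
s^{C_1/2}(1-q)\,R\sum_{n\geq0}(-1)^n
\frac{q^{\frac12n(3n+1)+n(a+b)+\frac12ab}\,(q)_{k+a+b+1-n}}
{(q)_n(q)_{n+a}(q)_{n+b}\prod_{j=1}^4(q)_{k_j-n}}\,.
\ee
Here $R$ has constant term $1$, and $R^2$ is the product of $(q)_x$ over the
twelve corner numbers $x$, divided by the product of $(q)_{(x+y+z)/2+1}$ over
the four faces. We need two consequences.
\begin{itemize}
\item[(J1)] The 6j-symbol has the same leading term as
$\JD(-\frac12C_1,-\frac12C_2,-\frac12C_3)$.
\item[(J2)] The quotient of the two converges when some of the $k_j$ tend to
infinity, with $a$, $b$ and the other $k_j$ fixed. When all four tend to
infinity, the limit is $1-q$.
\end{itemize}
Only the value of the last limit is not visible in~\eqref{eq.6j}. It follows
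from the identity
$$
(q)_\infty\sum_{n\geq0}(-1)^n
\frac{q^{\frac12n(3n+1)+n(a+b)+\frac12ab}}{(q)_n(q)_{n+a}(q)_{n+b}}
=\JD(a,b,0)
$$
of~\cite[Prop.1.3]{GV}.

\subsection{The 3D-index}
\label{sub.index}

We follow~\cite{GHHR} and~\cite[Sec.2.1]{CHR}. Consider vectors $x$ with one
coordinate for each of the three quadrilateral types in each tetrahedron of
$\calT$. A \emph{solution} is a real solution of the $Q$-matching equations.
The solutions are spanned by the edge solutions $E_e$, the tetrahedral
solutions $T_j$, and the holonomy vectors $[\gamma]$ of oriented normal
multicurves on the boundary. An arc of $\gamma$ that turns around an edge of
a tetrahedron contributes $1$ to the quadrilateral facing that edge if the
edge is on its left, and $-1$ otherwise. The linear maps $\chi$ and
$\partial$ are given by
$$
\chi(E_e)=-2,\quad\chi(T_j)=-1,\quad\chi([\gamma])=0,\qquad
\partial E_e=\partial T_j=0,\quad\partial[\gamma]=2\gamma\,.
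$$
Let $x^*$ be the vector obtained from $x$ by subtracting the least coordinate
in each tetrahedron. Let $J(x)$ be the product of $\JD(a,b,c)$, and
$\delta(x)$ the sum of $ab+bc+ca$, over the triples of coordinates of $x$.
Then
\be
\label{eq.index}
I_\calT(\gamma)=\sum_{\partial x=\gamma}s^{-\chi(x)}J(x),
\qquad \deg\big(s^{-\chi(x)}J(x)\big)=-\chi(x^*)+\delta(x^*)\,,
\ee
where $x$ runs over the integer solutions modulo the $T_j$.

We parametrize this sum by integer colors $c=(c_e)$ on the edges. Put
$$
x(c,\gamma)=\tfrac12\Big([\gamma]-\sum_ec_eE_e\Big),\qquad
|c|=\sum_ec_e=\chi(x(c,\gamma))\,.
$$
Let $v_i$ be the coloring that counts the ends of each edge on the $i$th
torus. The $v_i$ span the linear relations among the $E_e$ modulo the $T_j$.
Equation~\eqref{eq.index} reads
\be
\label{eq.index2}
I_\calT(\gamma)=\sum_{c\bmod v_1,\dots,v_r}s^{-|c|}J(x(c,\gamma))\,.
\ee
The colorings here satisfy a parity condition: for every face, the sum of its
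three colors and of the number of times that $\gamma$ crosses it is even.

\subsection{The Turaev-Viro weights}
\label{sub.TV}

Removing a tube around each edge of $\calT$ leaves a handlebody $H$, which is
a union of truncated tetrahedra. Its boundary contains the meridians $\mu_e$
of the edges, and the boundary tori punctured at the ends of the edges. The
double $DH$ is a connected sum of copies of $S^2\times S^1$. Its skein module
over our field is spanned by the empty link~\cite{HP,Pr}, and
$\la\cdot\ra_{DH}$ denotes the coefficient of the empty link. It is computed
by cutting along spheres and inserting dual bases of the space of invariant
vectors on each sphere.

For a skein $\ell$ on the punctured tori, define
\be
\label{eq.W}
W(c;\ell)=\prod_ed_{c_e}\cdot
\Big\la\ell\cup\bigcup_eS_{c_e}(\mu_e)\Big\ra_{DH}\,,
\ee
with $W=0$ if some color is negative. For empty $\ell$ this is the
Turaev-Viro weight of $c$, as in~\cite{Roberts}.

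Suppose that $k$ adjacent strands of $\ell$ run next to $\mu_e$. A
\emph{tie} of sign $\pm$ between these strands and $e$ is the projection of
$V_{c_e}\otimes V_1^{\otimes k}$ onto its summand $V_{c_e\pm k}$. We allow
ties in~\eqref{eq.W}. Two standard identities will be used;
see~\cite{KL,Lickorish}.

\smallskip\noindent
\emph{Sliding.} Let $\ell'$ be obtained from $\ell$ by moving a strand across
an end of $e$. Keep all colors fixed except $n=c_e$. Let $W_n,W'_n$ be the
weights of $\ell,\ell'$, and let $X_n,X'_n$ be their weights when that strand
is tied to $e$ with sign $+$. Wenzl's recursion gives
\be
\label{eq.slide}
W_n=X_n+X'_{n-1},\qquad W'_n=X'_n+X_{n-1},\qquad X_{-1}=X'_{-1}=0\,.
\ee

\smallskip\noindent
\emph{Cancelling.} Suppose that a curve $\mu$ on the boundary of a handlebody
$H$ crosses a properly embedded disk exactly once. Attaching a 2-handle along
$\mu$ gives a handlebody $H'$, and for every skein $y$ in
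$\partial H\setminus\mu$ we have
\be
\label{eq.cancel}
\sum_nd_n\la S_n(\mu)\cup y\ra_{DH}=\la y\ra_{DH'}\,,
\ee
a finite sum. To see this, fuse the strands of $y$ that cross the disk into
one strand of color $b$. Only $n=b$ contributes. Cutting along the doubled
disk gives a factor $1/d_b$ and reroutes the strand along $\mu$, which is an
isotopy in $H'$. When $\mu=\mu_e$, we say that the disk \emph{cancels} $e$.

\subsection{Layered triangulations}
\label{sub.layered}

Let $\tau_0,\tau_1,\dots,\tau_m=\varphi(\tau_0)$ be ideal triangulations of
$(\Sigma,P)$, each obtained from the previous one by a flip. No arc is
periodic under $\varphi$, so placing a tetrahedron on each flip gives an
ideal triangulation of $M_P$. Such triangulations are called \emph{layered}.
They are taut~\cite{Lackenby}, with angle $\pi$ at the two diagonals of each
flip, and they are 1-efficient~\cite{KR}. A quadrilateral that misses both
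diagonals is called \emph{horizontal}.

The flip graph is connected, and its loops are generated by squares and
pentagons~\cite[Sec.3]{FST}. Two sequences as above are therefore related by
cyclic shifts, exchanges of commuting flips, pentagon relations, and
insertions or deletions of a flip followed by its inverse. The first two
operations do not change the layered triangulation. The last two are 2--3 and
0--2 moves. These preserve~\eqref{eq.index2}, by the pentagon and quadratic
identities for $\JD$ applied to the sum over the color of the new
edge~\cite{GHRS,GHHR}. So $I_P(\gamma)$ is well-defined.

Now let $P$ contain the singular points. Let $\calF$ be the invariant
measured foliation for which
\be
\label{eq.stretch}
i(\varphi(\kappa),\calF)=\lambda\,i(\kappa,\calF),\qquad\lambda>1\,.
\ee
Here $i(\kappa,\calF)$ is the infimum of the transverse measure over the
homotopy class of a simple closed curve $\kappa$ in $\Sigma\setminus P$. It
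is positive unless $\kappa$ is trivial or peripheral. No segment of a leaf
joins two periodic points, since a power of $\varphi$ would preserve such a
segment and change its length.

Call a flip \emph{transverse} if the triangulation can be drawn with all
edges transverse to $\calF$, in such a way that the quadrilateral of the flip
is bounded by two transverse paths and is foliated by segments of leaves
joining them. A layered triangulation is \emph{transverse} if all its flips
are. The veering triangulation of $M_P$ is transverse. Indeed,
by~\cite{Agol,Gueritaud} its layers are triangulations by saddle connections
of the flat structure of $\varphi$, and its flips take place in convex
Euclidean quadrilaterals.

\section{Proofs}
\label{sec.proofs}

\subsection{Counting saddles}
\label{sub.saddles}

Let $\calT$ be layered. Let $x\geq0$ be an integer solution with
$\delta(x)=0$ and $\partial x=\sum n_i\alpha_i$. Thus $x$ has at most one
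quadrilateral type in each tetrahedron. We first turn $x$ into a movie.

Along a boundary curve $\eta$, the matching equations force the number of
normal triangles to change by $\pm\,\partial x\cdot\eta$. This vanishes for
$\eta=\alpha_i$. In the part of the infinite cyclic cover between $\tau_0$
and $\tau_m$, we can therefore complete $x$ to a compact embedded normal
surface by adding triangles. It meets the layer $\tau_j$ in a normal
multicurve $\Gamma_j\subset\Sigma\setminus P$. The multicurves $\Gamma_m$ and
$\varphi(\Gamma_0)$ differ only in their peripheral components. Taking
$\eta=\beta_i$, we see that the total difference around the $i$th orbit is
$\pm n_i$. We orient $\alpha_i$ so that the sign is $+$. Then
\be
\label{eq.count}
\#\Gamma_m-\#\Gamma_0=\sum_in_i\,.
\ee
Passing through a tetrahedron changes the multicurve by one saddle for each
horizontal quadrilateral, and otherwise by an isotopy.

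The number $h(x)$ of horizontal quadrilaterals equals $-\chi(x)$. Indeed,
$h(E_e)=2$ and $h(T_j)=1$. Moreover $\pi h([\alpha_i])$ is the total turning
of $\alpha_i$ in the taut angle structure. This is zero, because the link of
a puncture in a layer is an edge path with angle $\pi$ on both sides of every
vertex.

\begin{lemma}
\label{lem.saddle}
Suppose that $x\neq0$. If all $n_i=0$, or if $\calT$ is transverse and all
$n_i\geq0$, then $-\chi(x)>\sum_in_i$.
\end{lemma}

\begin{proof}
A saddle raises the number of components by at most one.
So~\eqref{eq.count} gives $h(x)\geq\sum n_i$. Suppose that equality holds.
Then every saddle splits a curve into two. We will show that all curves in
the movie are peripheral, which implies $x=0$.

If all $n_i=0$, there are no saddles. Then $\varphi$ preserves the
nonperipheral part of $\Gamma_0$, so this part is empty.

Now let $\calT$ be transverse, and let a saddle split $\kappa$ into
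$\kappa_1$ and $\kappa_2$. We claim that
\be
\label{eq.shorter}
\kappa_2\text{ contractible in }\Sigma\quad\Longrightarrow\quad
i(\kappa_1,\calF)\leq i(\kappa,\calF)\,.
\ee
Let $Q$ be the quadrilateral of the flip. A path along which the transverse
coordinate is monotone has the least measure in its homotopy class in
$\Sigma$ relative to its endpoints, since the leaves separate the universal
cover. Take a loop homotopic to $\kappa$ in $\Sigma\setminus P$ whose measure
is nearly minimal. Removing its bigons with the edges other than the diagonal
of $Q$ does not increase the measure, as these edges are transverse. We may
thus assume that it crosses the same cyclic sequence of cells as $\kappa$.

Choose a point on each of the two passages through $Q$ that take part in the
saddle. These points cut the loop into arcs $\sigma_1$ and $\sigma_2$. Since
the flip is transverse, the two points are joined by a monotone path $\rho$
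in $Q$. The curve $\kappa_j$ is homotopic in $\Sigma\setminus P$ to
$\sigma_j\cup\rho$. If $\kappa_2$ is contractible in $\Sigma$, then $\rho$ is
homotopic to $\sigma_2$ in $\Sigma$, and its measure is at most that of
$\sigma_2$. This proves~\eqref{eq.shorter}.

Call a curve \emph{essential} if it is not contractible in $\Sigma$. A
splitting cannot decrease the number of essential curves, and this number is
the same for $\Gamma_0$ and $\Gamma_m$. Hence an essential curve always
splits into an essential curve and a contractible one, and a contractible
curve splits into two contractible ones. By~\eqref{eq.shorter}, the maximum
of $i(\cdot,\calF)$ over the essential curves never increases during the
movie. By~\eqref{eq.stretch}, it is multiplied by $\lambda$ from $\Gamma_0$
to $\Gamma_m$. So there are no essential curves. But then~\eqref{eq.shorter}
applies to both curves produced by each saddle, and the same argument shows
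that $i(\cdot,\calF)$ vanishes on every curve of the movie.
\end{proof}

We convert this into a degree estimate that tolerates bounded errors.

\begin{lemma}
\label{lem.estimate}
Let $\calT$ be layered and let $B>0$. There are $\epsilon,C>0$ such that
$$
-\chi(x)+\deg J(x+y)\ \geq\ \sum_in_i+\epsilon\|x^*\|-C
$$
for every solution $x$ with $\partial x=\sum(n_i\alpha_i+m_i\beta_i)$ and
$|m_i|,|n_i|\leq B$, and every vector $y$ with $\|y\|\leq B$ for which
$J(x+y)$ is defined. If $\calT$ is transverse, the condition $|n_i|\leq B$
can be weakened to $n_i\geq-B$.
\end{lemma}

\begin{proof}
Consider the linear function $f=-\chi-\sum n_i$. The vector $(x+y)^*$ is
within bounded distance of $x^*$, and
$$
-\chi(x)+\deg J(x+y)-\sum_in_i=f(x^*)+\delta\big((x+y)^*\big)+O(1)\,.
$$
If the lemma fails, there is a sequence with $\|x^*\|\to\infty$ along which
the right side is at most $o(\|x^*\|)$. Let $z\geq0$ be a limit point of
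$x^*/\|x^*\|$. Since $\delta$ is quadratic and nonnegative on nonnegative
vectors, we get $\delta(z)=0$ and $f(z)\leq0$. Moreover $\partial z=0$, or in
the transverse case $\partial z$ is a nonnegative combination of the
$\alpha_i$. The nonnegative solutions that satisfy this boundary condition
and are supported on the support of $z$ form a rational polyhedral cone. By
Lemma~\ref{lem.saddle}, $f$ is positive on its extreme rays. So $f(z)>0$, a
contradiction.
\end{proof}

\subsection{Stabilization with boundary curves}
\label{sub.stab}

The next lemma refines the comparison of~\cite{FK,GV} between Turaev-Viro
weights and terms of the index. It keeps track of the orientations of the
boundary curves, and it allows us to stabilize at some of the tori only. We
assume that $c$ satisfies the parity condition for $\ell$, since otherwise
$W(c;\ell)=0$.

\begin{lemma}
\label{lem.stab}
Let $\ell$ be a multicurve, possibly with ties at points where it crosses
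faces. Let $S$ be a set of boundary tori, possibly empty, on which $\ell$ is
normal. Let $\ell_0$ be the part of $\ell$ on the other tori. Then
$$
\lim_{N\to\infty}W\Big(c+N\sum_{i\in S}v_i;\,\ell\Big)=\sum_oW^S(c;o)\,.
$$
The sum is over the orientations $o$ of $\ell\setminus\ell_0$ for which each
tied strand has its edge on the right if the sign is $+$, and on the left if
the sign is $-$. The terms have the following properties.
\begin{itemize}
\item[(a)] There is a constant $B$, depending only on $\ell_0$, such that
$$
\deg W^S(c;o)\ \geq\ -|c|+\min_{\|y\|\leq B}\deg J(x(c,o)+y)-B\,.
$$
\item[(b)] If the components on each torus of $S$ are parallel to a fixed
normal curve, then $W^S(c;o)$ depends only on $c$, $\ell_0$ and the homology
class of $o$.
\item[(c)] If $S$ consists of all tori, then $W^S(c;o)=s^{-|c|}J(x(c,o))$.
The same terms are obtained by stabilizing first at some tori and then at the
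rest.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $DH$ along the doubles of the faces. At a face with colors $a,b,c$ we
need bases of the invariant vectors in
$$
V_a\otimes V_1^{\otimes k}\otimes V_b\otimes V_1^{\otimes k'}\otimes
V_c\otimes V_1^{\otimes k''},
$$
where the factors $V_1$ are the crossings of $\ell$ at the three corners.
Fuse these factors one at a time with one of the two neighboring edges, using
isometric vertices, and divide the final trivalent vertex by the square root
of its theta. This gives an orthonormal basis. Each fusion changes a color by
$\pm1$. We record the sign as a direction for the strand: the edge with which
it is fused is on its right for $+$, and on its left for $-$.

Any two such bases are related by elementary changes of two kinds.
\begin{itemize}
\item[(1)] The strand fused last is moved from an edge of current color $a$
to the neighboring edge of current color $b$, the third color being $c$.
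\item[(2)] Two fusions on opposite sides of an edge of current color $a$ are
performed in the opposite order.
\end{itemize}
Each is given by orthogonal blocks of size at most two. Their entries are
$\sqrt{d_ed_f}$ times a 6j-symbol, where $e,f$ are the two intermediate
colors. By (J1) all entries have nonnegative degree. In a block of size two,
the entries that preserve the directions have leading term $1$. The other
entries have degree $(a+b-c+1)/2$ in case (1), and degree $a$ in case (2).
When this number tends to infinity, orthogonality shows that the change of
basis tends to the identity. A tie is a diagonal projection in a suitable one
of these bases.

In a truncated tetrahedron, a normal arc of $\ell$ runs parallel to the
meridian of the edge around which it turns. For this tetrahedron, use the
bases that fuse each arc with that edge, in the same order at both ends. The
value of the tetrahedron vanishes unless the directions at the two ends of
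every arc agree. In that case it is the 6j-symbol in which each color has
been changed by $\pm1$ for each arc turning around the edge.

Thus $W(c;\ell)$ is a finite sum over the orientations of the individual
arcs. Each term is the product of $\prod d_{c_e}$, of one 6j-symbol for each
tetrahedron, and of one matrix entry for each face. The matrix of a face is a
product of elementary changes and ties. Arcs of $\ell_0$ that are not normal
can be absorbed in these matrices as caps and cups. A cup is $\sqrt{d_1}$
times an isometry, so each of them lowers the degree by at most $\frac12$. A
trivial circle contributes a factor $d_1$.

Now add $N\sum_{i\in S}v_i$ to $c$. This does not change
$s^{-|c|}J(x(c,o)+y)$. All corner numbers on the tori of $S$ tend to
infinity, and so do the colors of the edges that meet these tori. By (J2),
every term converges. Every elementary change that involves a strand on a
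torus of $S$ tends to the identity. Hence only those terms survive in which
the orientations of the arcs of $\ell\setminus\ell_0$ fit together to an
orientation $o$ allowed by the ties. Define $W^S(c;o)$ to be the limit of
their sum.

In these terms the arcs of $o$ shift the arguments of $J$ by $\frac12[o]$,
and the arcs of $\ell_0$ shift them by a bounded vector. So (J1) gives (a).
In the limit, the 6j-symbols and the remaining matrices depend on $o$ only
through the net shifts of the colors, which gives (b). If $S$ consists of all
tori, each edge contributes $s^{-c_e}/(1-q)$ and each tetrahedron contributes
$(1-q)\JD$. There are as many edges as tetrahedra, which gives (c). The
limits in (J2) can be taken one vertex at a time, so the order of
stabilization is irrelevant.
\end{proof}

If $\gamma=n\gamma_0$ with $\gamma_0$ a simple closed curve and $n\geq0$, let
$(\gamma)_T$ be the skein obtained by applying to $\gamma_0$ the polynomial
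that sends $z+z^{-1}$ to $z^n+z^{-n}$. In particular $(0)_T=2$. By (b),
inserting $(\gamma)_T$ and stabilizing gives the sum of two terms, with
classes $\gamma$ and $-\gamma$.

\subsection{Reversing a boundary class}
\label{sub.weyl}

Lemma~\ref{lem.estimate} controls only one sign of each $n_i$. To reach the
other sign we prove that the index is even in each $\gamma_i$. This is the
Weyl symmetry that one expects from the gauge theory~\cite{DGG,GY}.

Let $\calT$ be a layered triangulation of $M_{P\cup O}$, where $O$ is a
single orbit and $P$ is nonempty. In this subsection $P$ need not contain the
singular points. Let $\Lambda$ denote the closed orbit through $O$, and also
its boundary torus. An edge is \emph{outer} if it has no end on $\Lambda$,
and \emph{radial} if it has exactly one. We assume that some layer contains
the arcs of an ideal triangulation of $(\Sigma,P)$.

Taking a corner number of that triangulation at each orbit of $P$ gives
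linear functions $h_i$ of the outer colors, with $h_i(v_j)=\delta_{ij}$ and
$h_i(v_\Lambda)=0$. Let
\be
\label{eq.DN}
\calD_N=\{\text{colorings $c$ of the outer edges}\ :\
N\leq h_i(c)<N+1\text{ for all }i\}\,.
\ee
Fix a radial edge $t$. The conditions $c\in\calD_N$ and $c_t=N'$ select one
coloring from each class modulo the $v_i$ and $v_\Lambda$.

For each slope on $\Lambda$, fix a normal curve $\gamma_0$ of that slope
which crosses an edge of the boundary triangulation incident to the end of
$t$. To find one, take a simple loop of that slope based at the end of $t$,
and normalize its two push-offs. They bound an annulus with only that
puncture, and some edge from the puncture must leave the annulus.

Fix a multicurve $\ell_0$ on the other tori, with ties to outer edges only.
For a coloring $c$ of the outer edges and a class $\eta$ on $\Lambda$, put
$$
F_\eta(c)=\sum_{c'\bmod v_\Lambda}W^{\{\Lambda\}}(c,c';\eta)\,,
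$$
where $c'$ colors the remaining edges. Lemmas~\ref{lem.estimate}
and~\ref{lem.stab}(a) bound the degrees of the terms of this sum, and of the
other sums in this subsection, by a function that tends to infinity on the
classes of colorings. The bound is invariant under adding the $v_i$ and
$v_\Lambda$. So these sums converge, and we may take limits term by term.

\begin{lemma}
\label{lem.weyl}
We have $F_\eta(c)=F_{-\eta}(c)$. Moreover, if an invariant set consists of
at least two orbits, then its index is unchanged when any one of the classes
$\gamma_i$ is replaced by $-\gamma_i$.
\end{lemma}

\begin{proof}
Let $\ell$ consist of $\ell_0$ and $n\geq1$ parallel copies of $\gamma_0$.
Let $Z_N(\ell)$ be the sum of $W(c,c';\ell)$ over all $c'$ with $c'_t=N$.
Summing~\eqref{eq.slide} shows that $Z_N(\ell)$ does not change when a strand
on $\Lambda$ crosses an end of an edge other than $t$. So it depends only on
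the isotopy class of $\ell$ in the torus punctured once, at the end of $t$.

Let $\ell'$ be obtained by moving the strand nearest to $t$ across $t$. In
the once-punctured torus, $\ell'$ is isotopic to $\ell$. Hence
$Z_N(\ell')=Z_N(\ell)$. Let $X_N$ and $X'_N$ be the corresponding sums with
that strand tied to $t$ with sign $+$. Equation~\eqref{eq.slide} gives
$$
X_N-X'_N=X_{N-1}-X'_{N-1}=\dots=0,\qquad Z_N(\ell)=X_N+X_{N-1}\,.
$$
Let $\Phi$ be the linear functional on Laurent polynomials defined by
$\Phi(z^k)=F_{k\gamma_0}(c)$, where $\gamma_0$ is oriented with $t$ on its
right. Letting $N\to\infty$ and applying Lemma~\ref{lem.stab}, we obtain
$$
\Phi\big((z+z^{-1})^n\big)=2\,\Phi\big(z(z+z^{-1})^{n-1}\big)\,.
$$
So $\Phi$ vanishes on $(z-z^{-1})(z+z^{-1})^{n-1}$ for all $n\geq1$. These
polynomials span all $z^k-z^{-k}$, which proves the first assertion.

For the second, let $O$ be the orbit whose class is to be reversed, and let
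$P$ be the union of the others. By Section~\ref{sub.layered}, we may choose a
layered triangulation that satisfies the assumption of this subsection.
Represent each nonzero $\gamma_i$ by parallel normal curves passing next to
an end of an outer edge. Tie all of them to that edge, with the sign that
selects the orientation of $\gamma_i$. For this $\ell_0$,
Lemma~\ref{lem.stab}(c) and~\eqref{eq.index2} give
$$
I_{P\cup O}(\gamma,\eta)=\lim_{N\to\infty}\sum_{c\in\calD_N}F_\eta(c)\,,
$$
and the right side is even in $\eta$.
\end{proof}

\subsection{The filling kernel as a Kauffman bracket}
\label{sub.kernel}

Let $V$ be a solid torus with core $\Lambda$, meridian $\alpha$ and longitude
$\beta$. Let $t$ be a radius of a meridian disk. The exterior $Y$ of
$\Lambda\cup t$ in $V$ is a thickened once-punctured torus. In the next
lemma, $(\eta)_T$ lies on its inner side.

\begin{lemma}
\label{lem.kernel}
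For every skein $y$ on the outer side of $Y$,
$$
\sum_\eta K(\eta)\cdot\frac12\lim_{N\to\infty}
d_N\big\la S_N(\mu_t)\cup(\eta)_T\cup y\big\ra_{DY}=\la y\ra_{DV}\,,
$$
and only finitely many terms are nonzero.
\end{lemma}

\begin{proof}
For $w$ in the skein algebra of the punctured torus, put
$\tr_N(w)=d_N\la S_N(\mu_t)\,w\ra_{DY}$. The bracket here is the Yang-Mills
measure of~\cite{BFK}. Let $\gamma_0$ be a nonperipheral simple closed curve.
Cut along the sphere given by an essential arc disjoint from $\gamma_0$. The
curve $\mu_t$ crosses this sphere twice, so we get a factor $1/d_N$ and two
copies of $\gamma_0$ colored by $N$. Therefore $\tr_N(S_n(\gamma_0))$ is the
multiplicity of $V_n$ in $V_N\otimes V_N$. For large $N$, this is $1$ if $n$
is even and $0$ if $n$ is odd. Also
$$
\tr_N(\mu_tw)=\frac{d_N}{d_{N+1}}\tr_{N+1}(w)
+\frac{d_N}{d_{N-1}}\tr_{N-1}(w)\,,
$$
and the two coefficients tend to $s$ and $s^{-1}$.

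It follows that $\tr=\lim\tr_N$ exists and factors through the skein algebra
of the closed torus. It satisfies $\tr(1)=1$ and $\tr((\eta)_T)=0$ for
$\eta\neq0$. That algebra is spanned by the elements $(\zeta)_T$, and
Frohman and Gelca~\cite{FG} show that
\be
\label{eq.FG}
(\eta)_T(\zeta)_T=A^{\eta\cdot\zeta}(\eta+\zeta)_T
+A^{-\eta\cdot\zeta}(\eta-\zeta)_T\,.
\ee
So for $y=(\zeta)_T$ the left side of the lemma equals $2K(\zeta)$.

It remains to show that $\ev(\zeta)=\la(\zeta)_T\ra_{DV}$ equals $2K(\zeta)$.
The meridian bounds a disk on each side of $\partial V$ in $DV$, so
multiplying by it on either side multiplies the bracket by $d_1=s+s^{-1}$.
This gives $\ev(n\alpha)=s^n+s^{-n}$. If $m=\alpha\cdot\zeta\neq0$,
then~\eqref{eq.FG} gives, for both signs,
$$
A^{\pm m}\ev(\zeta+\alpha)+A^{\mp m}\ev(\zeta-\alpha)=d_1\ev(\zeta)\,.
$$
Hence $\ev(\zeta+\alpha)=\ev(\zeta-\alpha)$ and
$(A^m+A^{-m})\ev(\zeta+\alpha)=d_1\ev(\zeta)$. Since $d_1=-A^2-A^{-2}$, we
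conclude that $\ev(\zeta)=0$ unless $m=\pm2$, in which case
$\ev(\zeta+\alpha)=-\ev(\zeta)$. Finally
$\ev(2\beta)=\la S_2(\beta)-1\ra_{DV}=-1$. These are the values of $2K$
in~\eqref{eq.K}.
\end{proof}

\subsection{Drilling an orbit}
\label{sub.drill}

From now on $P$ contains the singular points, $\calT$ is the veering
triangulation of $M_P$, and $O$ is an orbit disjoint from $P$. The effect of
drilling on veering triangulations is studied in~\cite{PS}. We need a
different triangulation of $M_{P\cup O}$, one that retains every edge of
$\calT$. For such a triangulation, let $H^{\mathrm o}$ be the complement in
$M_P$ of tubes around the outer edges. It contains the orbit $\Lambda$.

\begin{lemma}
\label{lem.drill}
There is a transverse layered triangulation $\calT^+$ of $M_{P\cup O}$ with a
radial edge $t$ such that:
\begin{itemize}
\item[(a)] The edges other than $t$ that have an end on $\Lambda$ can be
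cancelled one after another.
\item[(b)] $H^{\mathrm o}$ is a boundary connected sum of a solid torus $V$
and a handlebody. The orbit $\Lambda$ is the core of $V$, and $t$ is a radius
of a meridian disk.
\item[(c)] The outer edges are parallel copies of the edges of $\calT$. In
$H^{\mathrm o}$, all but one copy of each can be cancelled one after another,
which leaves the handlebody of $\calT$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ be a layer of $\calT$, drawn with saddle connections. The leaves
through the points of $O$ are disjoint lines that avoid $P$. A
\emph{decoration} of $\tau$ consists of a crossing of the leaf through $p$
with an edge of $\tau$, for each $p\in O$, together with an ordering, from
one side to the other, of the points assigned to each edge.

A decoration determines an ideal triangulation of $(\Sigma,P\cup O)$ as
follows. Move each $p$ along its leaf to the chosen crossing. Replace an edge
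that receives $k$ points by $k+1$ nearby transverse copies, so that the $k$
bigons between them contain one point each, in the chosen order. Join each
point to the two ends of its bigon by transverse arcs. Finally, move the
points back by an ambient isotopy that preserves every leaf. The result is
well-defined up to isotopy, because the points travel on disjoint leaves. We
will draw everything before the points are moved back.

Two decorations of $\tau$ are joined by a sequence of the following moves.

\smallskip\noindent
\emph{Slide.} Suppose that the bigon of $p$ is adjacent to a triangle
$\Delta$ of $\tau$, and that the leaf of $p$ leaves $\Delta$ through the side
$f$. Flip the copy between the bigon and $\Delta$. Now $p$ is joined to the
three vertices of $\Delta$. Move $p$ along its leaf towards $f$, and flip its
edge to the vertex opposite $f$. Now $p$ lies in a bigon along $f$. In both
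flips the quadrilateral is $\Delta$ with one side broken at $p$, so both are
transverse.

\smallskip\noindent
\emph{Swap.} Suppose that $p$ and $p'$ lie in adjacent bigons with ends
$z,z'$, and that the transverse coordinate orders these points as
$z,p,p',z'$. Flip the middle copy, which creates an edge $pp'$. Then flip
$pz'$, then the original edge $zp'$, and finally $pp'$. This exchanges the
two bigons. Each of the four quadrilaterals is bounded by two of the
transverse paths $zz'$, $zpz'$, $zp'z'$ and $zpp'z'$, so the flips are
transverse.

\smallskip
Now follow the flips $\tau_0,\dots,\tau_m$ of $\calT$, starting from any
decoration of $\tau_0$. Before each flip, use slides and swaps to clear the
edge that is to be flipped. At the end, use them to reach the image of the
initial decoration under $\varphi$. This defines a transverse layered
triangulation $\calT^+$. Observe that during each move every point of $O$
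keeps at least one radial edge. In a swap these are $zp$ and $p'z'$. Let $t$
be a radial edge of the initial layer.

(a) An edge with both ends on $\Lambda$ is the edge $pp'$ of a swap. The face
$zpp'$ cancels it, and this face contains no other such edge. Next, call two
radial edges adjacent if they lie in a face with exactly one vertex on
$\Lambda$. The two radial edges of a bigon are adjacent, and every radial
edge created by a move is adjacent to an older one at the same point. Since
$O$ is a single orbit, the adjacency graph is connected. Choose a spanning
tree rooted at $t$, and cancel its other vertices starting from the leaves.
At each step use the face that joins the leaf to its parent. This face meets
none of the meridians that have already been filled.

(b) Stretch every outer edge over the interval of time during which it is
present. This exhibits $H^{\mathrm o}$ as the union, over all times, of the
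complements of the outer edges in the fiber. At each time choose an arc from
each $p$ to the boundary of its complementary region, as follows. During a
move, take a radial edge that $p$ keeps. Between two moves, if necessary,
sweep the arc through half of the bigon of $p$ to the other radial edge.
These arcs are disjoint. They sweep out an embedded annulus from $\Lambda$ to
$\partial H^{\mathrm o}$, and we may assume that $t$ is one of them.

Let $D$ be the bigon containing $t$ at the initial time. It is a properly
embedded disk in $H^{\mathrm o}$ that meets the annulus in $t$. A regular
neighborhood $V$ of their union is a solid torus with core $\Lambda$ and
meridian disk $D$. It meets $\partial H^{\mathrm o}$ in a once-punctured
torus, so its frontier is a disk. By (a), the exterior of $\Lambda\cup t$ in
$H^{\mathrm o}$ is a handlebody. Hence so is the summand on the other side of
that disk.

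(c) Every new copy of an edge of $\calT$ bounds a bigon together with an
older copy. These bigons are disks in $H^{\mathrm o}$, and they connect all
copies of the edge. Cancel along a spanning tree, as in (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.fill}]
We apply Section~\ref{sub.weyl} to $\calT^+$. Define the functions $h_i$ by
the copies that survive in Lemma~\ref{lem.drill}(c). Take
$\ell_0=\prod_i(\gamma_i)_T$, and extend $F_\eta$ linearly in $\ell_0$. Let
$W^{\mathrm o}(c;\ell_0)$ be the weight~\eqref{eq.W} formed with
$H^{\mathrm o}$ and the outer edges.

Fix the outer colors $c$. By Lemma~\ref{lem.stab},
$$
F_\eta(c)+F_{-\eta}(c)=\lim_{N\to\infty}\ \sum_{c':\,c'_t=N}
W\big(c,c';\ell_0\cup(\eta)_T\big)\,.
$$
By Lemma~\ref{lem.drill}(a) and~\eqref{eq.cancel}, the sum on the right is a
single weight in the double of the exterior of $\Lambda\cup t$ in
$H^{\mathrm o}$. Cut along the separating sphere given by
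Lemma~\ref{lem.drill}(b), and apply Lemma~\ref{lem.kernel} to the skeins that
remain on $\partial V$. Since $K$ is even, we obtain the finite identity
$$
\sum_\eta K(\eta)F_\eta(c)=W^{\mathrm o}(c;\ell_0)\,.
$$
For $\eta=n\alpha+m\beta$, let $\eta^+=\eta$ if $n\geq0$ and $\eta^+=-\eta$
otherwise. By Lemma~\ref{lem.weyl} we may replace $F_\eta$ by $F_{\eta^+}$.
Sum over $c\in\calD_N$, and cancel the extra copies using
Lemma~\ref{lem.drill}(c). This gives
\be
\label{eq.finiteN}
\sum_{c\in\calD_N}\sum_\eta K(\eta)F_{\eta^+}(c)
=\sum_{c\in\calD_N}W_\calT(c;\ell_0)\,,
\ee
where on the right $c$ colors the edges of $\calT$.

Let $N\to\infty$. By Lemmas~\ref{lem.estimate} and~\ref{lem.stab}, the right
side of~\eqref{eq.finiteN} tends to $2^rI^\sym_P(\gamma)$. On the left we use
that $\calT^+$ is transverse. We have $\deg K(\eta)\geq-|n|$, and $K(\eta)=0$
unless $|m|\leq2$. The constant in Lemma~\ref{lem.stab}(a) does not depend on
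$\eta$. Lemma~\ref{lem.estimate} therefore gives
$$
\deg\Big(K(\eta)\,W^{\{\Lambda\}}(c,c';\eta^+)\Big)\ \geq\
\epsilon\,\big\|x((c,c'),\eta^+)^*\big\|-C\,,
$$
with $\epsilon$ and $C$ independent of $\eta$, $c$, $c'$ and $N$. Only
finitely many $\eta$, and finitely many classes of colorings, keep the right
side below a given bound. So we may reorder the left side
of~\eqref{eq.finiteN} and take its limit term by term. By
Lemma~\ref{lem.stab}(c), the limit is
$$
\sum_\eta K(\eta)\sum_{\pm}
I_{P\cup O}(\pm\gamma_1,\dots,\pm\gamma_r,\eta^+)\,.
$$
By Lemma~\ref{lem.weyl}, this equals
$2^r\sum_\eta K(\eta)I_{P\cup O}(\gamma,\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}
\label{sub.thm1}

\begin{proof}[Proof of Proposition~\ref{prop.deg}]
Compute $I_P$ with the veering triangulation. The numbers $|n_i|$ are bounded
by a constant times $\|x^*\|$, since $\partial$ is linear. So
Lemma~\ref{lem.estimate} and~\eqref{eq.index} give the estimate when all
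$n_i\geq0$. If $r\geq2$, Lemma~\ref{lem.weyl} gives it for all signs.

If $r=1$, choose another periodic orbit $O$. The estimate for $P\cup O$ and
Proposition~\ref{prop.fill} give the estimate for
$I_P(\gamma)+I_P(-\gamma)$. It holds for one of these two series, and hence
for the other.
\end{proof}

We can now prove the theorem. The sum~\eqref{eq.GY} converges by
Proposition~\ref{prop.deg}, because
$\deg\big(K(\gamma_1)\cdots K(\gamma_r)\big)\geq-\sum|n_i|$. By
Section~\ref{sub.layered}, it does not depend on the layered triangulation,
so we may call it $\GY(P)$. Proposition~\ref{prop.fill} gives
$$
\GY(P)=\sum_\gamma\prod_iK(\gamma_i)\,I^\sym_P(\gamma)
=\sum_\gamma\sum_\eta\prod_iK(\gamma_i)\,K(\eta)\,I_{P\cup O}(\gamma,\eta)
=\GY(P\cup O)\,,
$$
where the double sum converges by Proposition~\ref{prop.deg} for $P\cup O$.
Given two sets $P$ and $P'$, we add orbits one at a time and obtain
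$\GY(P)=\GY(P\cup P')=\GY(P')$. Finally, take $r\geq2$. Grouping the terms
with classes $\pm\gamma_i$ removes the factors $\frac12$ in~\eqref{eq.K}, by
Lemma~\ref{lem.weyl}. So the coefficients are integers.
\qed

\begin{proof}[Proof of Corollary~\ref{cor.1}]
The fibrations in the cone over a fibered face are cross sections of one
pseudo-Anosov flow~\cite{Fried}. After its singular orbits are drilled, they
all have the same veering triangulation. This is a theorem of Agol;
see~\cite[Sec.2]{MT}. The filling slopes are the meridians of these orbits,
so the sums~\eqref{eq.GY} coincide. Replacing $\varphi$ by $\varphi^{-1}$
changes neither the triangulation nor the slopes. If $b_1(M)=1$, there is
only one pair of opposite faces.
\end{proof}

\end{document}
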